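\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\nd}{\overline{d}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title[A single-exponential algorithm for $K_r$-factors]{A single-exponential algorithm for $K_r$-factors in graphs of high minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $r$, and let $G$ be a graph on $n\in r\mathbb N$ vertices with minimum degree at least $(1-1/r)n-c$.
Gan, Han and Hu showed that in time $2^{c^{O(1)}}n^{O(1)}$ one can find either a $K_r$-factor of $G$ or a certificate that there is none.
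We give a short and elementary proof of their theorem.
It also lowers the running time to $2^{O(c)}n^{O(1)}$ for every $r$, which answers a question of theirs and is optimal for $r\ge3$ under the Exponential Time Hypothesis.

The main step is a vertex-exchange argument that either finds a $K_r$-factor or splits all but $O(c)$ vertices into two well-structured sets.
Neither the regularity method nor the absorbing method is used.
\end{abstract}

\maketitle

\section{Introduction}

We study the complexity of partitioning a dense graph into cliques of a given order.
A \emph{$K_r$-tiling} of a graph $G$ is a family of disjoint $r$-cliques, which we call \emph{tiles}.
Its \emph{size} is the number of tiles, and it is a \emph{$K_r$-factor} if every vertex lies in a tile.
The existence of a $K_r$-factor can be decided in polynomial time for $r=2$~\cite{Edmonds}, while the problem is \texttt{NP}-complete for each $r\ge 3$~\cite{KiHe}.
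A large minimum degree removes this difficulty.

\begin{theorem}[Hajnal--Szemer\'edi~\cite{HSz}]\label{thm:HS}
If $r$ divides $n$, then every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/r)n$ has a $K_r$-factor.
\end{theorem}

Such a factor can also be found in polynomial time~\cite{KK,KKMS}.
Gan, Han and Hu~\cite{GHH} considered graphs that miss the degree bound by a parameter $c$.

\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textsc{$K_r$-Factor Below The Hajnal--Szemer\'edi Bound}\hfill\textbf{Parameter:} $c$\\
\textbf{Input:} A graph $G$ on $n\in r\mathbb N$ vertices with $\delta(G)\ge(1-1/r)n-c$.\\
\textbf{Task:} Return a $K_r$-factor of $G$, or certify that $G$ has none.}}
\end{center}

For constant $r$ they solved this problem in time $n^{O(1)}2^{O(c^{r^{r+4}})}$, and for $r=3$ in time $n^{O(1)}2^{O(c)}$.
They asked whether the latter bound can be achieved for all $r$.
We give a much shorter proof of their theorem, which yields this bound as well.\footnote{As in~\cite{GHH}, $r$ is fixed, and the constants implicit in $O(\cdot)$ may depend on $r$ but on nothing else.}

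\begin{theorem}\label{thm:main}
Fix $r\in\mathbb N$.
There is a deterministic algorithm which, given $c\ge 0$ and a graph $G$ on $n\in r\mathbb N$ vertices with $\delta(G)\ge(1-1/r)n-c$, runs in time $2^{O(c)}n^{O(1)}$ and returns either a $K_r$-factor of $G$ or a certificate that $G$ has no $K_r$-factor.
\end{theorem}

In particular, the problem is in \texttt{P} when $c=O(\log n)$.
The certificate is of the same kind as in~\cite{GHH}.
It is a partition of $V(G)$ into boundedly many classes that cannot be balanced by removing $O(c)$ tiles, and it can be verified in time $2^{O(c)}n^{O(1)}$.

A proper coloring is \emph{equitable} if the sizes of any two color classes differ by at most one.
The reduction used in~\cite{GHH} carries the new running time over to such colorings.

\begin{corollary}\label{cor:eq}
Fix $r\ge2$.
Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta+c$, where $n/r\le\Delta\le n/(r-1)$.
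In time $2^{O(c)}n^{O(1)}$ one can find an equitable $\Delta$-coloring of $H$ or certify that there is none.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:eq} using Theorem~\ref{thm:main}]
Add to $H$ a disjoint clique on $r\Delta-n\le\Delta$ vertices, and let $G$ be the complement of the resulting graph.
Then $G$ has $r\Delta$ vertices and $\delta(G)\ge(r-1)\Delta-(c+1)$.
Each tile of a $K_r$-factor of $G$ contains at most one new vertex, so the factor gives an equitable $\Delta$-coloring of $H$.
Conversely, such a coloring has $r\Delta-n$ classes of size $r-1$, and its other classes have size $r$.
Adding one new vertex to each small class gives a $K_r$-factor of $G$.
\end{proof}

\subsection{Related work}
The proof in~\cite{GHH} distinguishes two cases.
If $G$ has no sparse set of size $n/r$, it finds a factor by means of absorption, the regularity and removal lemmas, Erd\H{o}s--Simonovits stability, and a theorem of Keevash and Mycroft~\cite{KM}.
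Otherwise it builds a partition around the sparse sets, and then deals separately with small imbalances, large imbalances, atypical vertices and several parity cases.
Cheng, Li, Sun and Wang~\cite{CLSW} followed a similar route under an Ore-type condition that includes the case $c=1$.
DeBiasio~\cite{DeB} recently gave a short proof of Theorem~\ref{thm:HS} itself, based on an extremal cut; it does not treat graphs below the degree bound.

Parameterized algorithms of the same flavor are known for Hamiltonian cycles~\cite{JKN}, for long cycles~\cite{FGSS} and for matchings in hypergraphs~\cite{HK}.

\subsection{Proof ideas}
Write $n=rk$.
We regard every vertex as a non-neighbor of itself, so the degree condition says exactly that each vertex has at most $k+c$ non-neighbors.
The obstructions to a $K_r$-factor take one of two shapes, which correspond to the space and divisibility barriers of~\cite{KM}.

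\begin{definition}[Split]
Let $G$ be a graph on $rk$ vertices and let $q$ be an even integer.
An \emph{$\eta$-split of order $q$} is a pair of disjoint sets $U,U'\subseteq V(G)$ satisfying one of the following.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $|U|=xq$ and $|U'|=(r-x)q$ for some $x\in[r-1]$, and each vertex of either set has at most $\eta k$ non-neighbors in the other set.
\item\label{S2} $|U|=|U'|=rq/2$, and each vertex of either set has at most $\eta k$ non-neighbors in its own set.
\end{enumerate}
\end{definition}

\begin{lemma}[Splitting lemma]\label{lem:split}
For all $r\ge2$ and $\eta\in(0,1]$ there is a constant $C$ such that the following holds whenever $c\ge1$ and $k\ge Cc$.
Given a graph on $rk$ vertices in which each vertex has at most $k+c$ non-neighbors, one can find in polynomial time either a $K_r$-factor or an $\eta$-split of order at least $k-Cc$.
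\end{lemma}

To prove it, we start from a tiling that misses only $r$ vertices.
An uncovered vertex can take the place of a vertex in a tile, which then becomes uncovered in its turn.
Each of the $r$ uncovered vertices can be moved in this way around a set that is almost closed under exchanges.
If these $r$ sets have many tiles in common, we move the uncovered vertices onto a clique and obtain a factor.
If not, a double count gives a split.

The point of the lemma is that a split misses only $O(c)$ vertices.
Hence large imbalances never arise, and all atypical vertices can be left to a search over tilings of size $O(c)$.
Our algorithm keeps a partition of $V(G)$, searches for a small tiling that balances it, and tries to tile what remains of each class.
Whenever this fails, the splitting lemma refines the partition, and that can happen at most $r-1$ times.

Several ingredients come from earlier work.
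The plan of balancing a partition by a small tiling, finding this tiling by color-coding~\cite{AYZ}, and finishing with bipartite matchings is that of Gan, Han and Hu~\cite{GHH}; see also~\cite{KKM,HK}.
Exchanging a vertex with its only non-neighbor in a tile, and restoring a factor after deleting one edge at a time, are taken from Kierstead and Kostochka~\cite{KK}.
Chains of such exchanges also appear in recent work of Li and Zhang~\cite{LZ}.
Decomposing a zero sum into minimal ones is standard in integer programming~\cite{Graver}.
What is new is the splitting lemma with its proof, and the refinement procedure built on it.
The only results that the proof of Theorem~\ref{thm:main} quotes are Hall's theorem, Dickson's lemma and the construction of perfect hash families.

\subsection{Sharpness of the result}
Assuming the Exponential Time Hypothesis, the existence of a $K_3$-factor cannot be decided in time $2^{o(n)}$~\cite{RKB}.
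This extends to each $r>3$: to a graph on $3k$ vertices add $r-3$ independent sets of size $k$, each joined to all vertices outside it.
Every graph satisfies our degree condition with $c=n$.
So under this hypothesis, $2^{O(c)}$ cannot be replaced by $2^{o(c)}$ in Theorem~\ref{thm:main} for any $r\ge3$.

\subsection*{Notation}
We write $V=V(G)$ and $[m]=\{1,\dots,m\}$.
For $v\in V$ and $U\subseteq V$, let $\nd_U(v)=|U\setminus N_G(v)|$ be the number of non-neighbors of $v$ in $U$; this counts $v$ itself if $v\in U$.
Cliques are identified with their vertex sets, and $V(F)$ is the set of vertices covered by a tiling $F$.

\section{The algorithm}

In this section we deduce Theorem~\ref{thm:main} from the splitting lemma.
We may assume that $r\ge2$ and $c\ge1$.
Let $G$ be the input graph, let $n=rk$, and put $\eta=1/(4r^2)$.

\begin{definition}[Frame]
Let $q$ be a positive even integer.
A \emph{frame of order $q$} consists of disjoint sets $B_1,\dots,B_m\subseteq V$, called \emph{blocks}, where $|B_i|=r_iq$ for positive integers $r_i$ with sum $r$.
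A block with $r_i\ge2$ may in addition be divided into two \emph{halves} of equal size.
Each vertex of a block must have at most $\eta k$ non-neighbors in each other block, and each vertex of a half must have at most $\eta k$ non-neighbors in that half.
The \emph{parts} of the frame are the halves and the undivided blocks.
\end{definition}

A frame has at most $r$ parts.
We write $X$ for the set of the $r(k-q)$ vertices outside its blocks.

\begin{definition}[Balancing tiling]
A $K_r$-tiling $F$ \emph{balances} a frame of order $q$ if $F$ covers $X$, the number $q'=k-|F|$ is even, and $|P\setminus V(F)|=(q'/q)|P|$ for every part $P$.
\end{definition}

We need three simple lemmas.

\begin{lemma}[Balancing lemma]\label{lem:balance}
There is a constant $K=K(r)$ such that, for every frame of order $q$, every $K_r$-factor of $G$ contains a tiling of size at most $K(k-q+1)$ that balances the frame.
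\end{lemma}

\begin{lemma}[Color-coding lemma]\label{lem:color}
Given a frame and an integer $t$, one can find in time $2^{O(t)}n^{O(1)}$ a $K_r$-tiling of size at most $t$ that balances the frame, or determine that there is none.
\end{lemma}

\begin{lemma}[Merging lemma]\label{lem:merge}
Let $W_1,\dots,W_m\subseteq V$ be disjoint, and suppose that each $G[W_i]$ is given with a $K_{a_i}$-factor of size $p$, where $a=\sum_i a_i\le r$.
If each vertex of each $W_i$ has at most $p/(2r)$ non-neighbors in $\bigcup_{j\ne i}W_j$, then a $K_a$-factor of $G[\bigcup_i W_i]$ can be found in polynomial time.
\end{lemma}

We derive the theorem first and prove these lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be a constant for which Lemma~\ref{lem:split} holds with our $\eta$ and all clique orders $2,\dots,r$, and let $C'=C'(r)$ be sufficiently large.
If $k\le C'c$, we determine by dynamic programming which subsets of $V$ have a $K_r$-factor.
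This takes time $2^{O(n)}=2^{O(c)}$, and the resulting table serves as a certificate.
So assume that $k>C'c$.

Begin with a frame whose only part is an arbitrary set of $rq$ vertices, where $q\in\{k-1,k\}$ is even.
Each round of the algorithm takes a frame, say of order $q$, and proceeds as follows.

\medskip
\noindent\textbf{Step 1.}
Use Lemma~\ref{lem:color} to search for a tiling $F$ of size at most $K(k-q+1)$ that balances the frame.
If there is none, then $G$ has no $K_r$-factor by Lemma~\ref{lem:balance}, and we return the frame as a certificate.

\medskip
\noindent\textbf{Step 2.}
Delete $V(F)$ from all parts.
This leaves a frame of order $q'=k-|F|$ whose blocks partition $V\setminus V(F)$.
Each vertex has at most $k+c=q'+c'$ non-neighbors, where $c'=c+|F|$.
For each undivided block $B_i$ with $r_i\ge2$, apply Lemma~\ref{lem:split} to $G[B_i]$, with $(r_i,q',c')$ in place of $(r,k,c)$.

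\medskip
\noindent\textbf{Step 3.}
Suppose that for some $B_i$ we obtain a split $(U,U')$, say of order $q''$, where $q'-Cc'\le q''\le q'$.
In case~\ref{S1}, replace $B_i$ by the two blocks $U$ and $U'$.
In case~\ref{S2}, replace it by the block $U\cup U'$ with halves $U$ and $U'$.
Shrink every other part arbitrarily to $q''/q'$ times its size.
The result is a frame of order $q''$ with one more part, and we start a new round with it.

\medskip
\noindent\textbf{Step 4.}
Otherwise we have a $K_{r_i}$-factor of each undivided block $B_i$ (trivially so if $r_i=1$).
We show below that $q'\ge k/2$.
Cut each half of a divided block $B_i$ into $r_i$ sets of size $q'/2$.
As $\eta k\le q'/(4r)$, Lemma~\ref{lem:merge} with $p=q'/2$ gives a $K_{r_i}$-factor of this half.
Now every block $B_i$ has a $K_{r_i}$-factor of size $q'$.
As $r\eta k\le q'/(2r)$, Lemma~\ref{lem:merge} with $p=q'$ merges these into a $K_r$-factor of $G-V(F)$.
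We return its union with $F$.

\medskip
Since a frame has at most $r$ parts, there are at most $r$ rounds.
Initially $k-q\le1$, and in each round
\[
|F|\le K(k-q+1)\qquad\text{and}\qquad k-q''\le|F|+C(c+|F|).
\]
Hence $k-q$, $|F|$ and $c'$ are $O(c)$ in all rounds, with constants that do not depend on $C'$.
For large $C'$ we therefore always have $q''>0$ and $q'\ge\max\{k/2,Cc'\}$, as required in Steps 2--4.
Step 1 takes time $2^{O(c)}n^{O(1)}$, and the other steps take polynomial time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
For $S\subseteq V$, let $\sigma(S)$ be the vector that has one coordinate
\[
|S\cap P|-\frac{|P|}{rq}\,|S\setminus X|
\]
for each part $P$, padded with zeros to length $r$.
Then $\sigma$ is additive on disjoint sets and $\sigma(V)=0$.
For a tile $T$, the coordinates of $\sigma(T)$ are multiples of $1/(2r)$ in $[-r,r]$.
So $\sigma(T)$ lies in a finite set $\Sigma$ that depends only on $r$.

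Partition the given factor into \emph{groups}, each of which is a minimal nonempty family of tiles on which $\sigma$ sums to zero.
Counting how often each $w\in\Sigma$ occurs in a group gives a coordinatewise minimal nonzero solution of $\sum_{w\in\Sigma}m_ww=0$ in nonnegative integers $m_w$.
Dickson's lemma~\cite{Dickson} states that every subset of $\mathbb Z_{\ge0}^{D}$ has finitely many minimal elements.
Hence each group has at most $K_0=K_0(r)$ tiles.

Let $F$ be the union of the groups that cover a vertex of $X$.
If the number of remaining tiles is odd, add to $F$ one more group of odd size.
Then $q'=k-|F|$ is even and $|F|\le K_0(|X|+1)\le rK_0(k-q+1)$.
The set $W=V\setminus V(F)$ avoids $X$, has $rq'$ vertices, and satisfies $\sigma(W)=0$.
Thus $|W\cap P|=(q'/q)|P|$ for every part $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Whether $F$ balances the frame depends only on its \emph{index vector} $\mathbf i(F)$, which lists how many vertices $F$ covers in $X$ and in each part.
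Let $s=\min\{rt,n\}$.
By a theorem of Naor, Schulman and Srinivasan~\cite{NSS}, one can construct in time $2^{O(s)}n^{O(1)}$ a family of maps $f\colon V\to[s]$ such that every set of at most $s$ vertices is mapped injectively by one of them.

Fix such a map $f$.
Call a pair $(\Gamma,\mathbf w)$ \emph{feasible} if there is a tiling $F$ with $\mathbf i(F)=\mathbf w$ such that $f$ maps $V(F)$ bijectively onto $\Gamma\subseteq[s]$.
For $\Gamma=\emptyset$ this means that $\mathbf w=0$.
For $\Gamma\neq\emptyset$ it holds if and only if some $r$-clique $T$ is mapped injectively into $\Gamma$ and $(\Gamma\setminus f(T),\mathbf w-\mathbf i(\{T\}))$ is feasible.
There are at most $2^s(n+1)^{r+1}$ pairs, so we can list the feasible ones, each with a tiling, in time $2^{O(s)}n^{O(1)}$.
Doing so for all $f$ produces a tiling for every index vector that is attained by a tiling of size at most $t$.
\end{proof}

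\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Suppose that $W_1\cup\dots\cup W_{i-1}$ has been partitioned into $p$ cliques of order $a_1+\dots+a_{i-1}$.
Form a bipartite graph between these cliques and the $p$ given cliques in $W_i$, joining two cliques if their union is a clique.
Each clique has at most $r$ vertices, so it is joined to all but at most $p/2$ cliques on the other side.
By Hall's theorem there is a perfect matching, and we merge the matched pairs.
\end{proof}

\section{Splitting lemma}\label{sec:split}

Here we prove Lemma~\ref{lem:split}, assuming three lemmas on closed sets.
For the rest of the proof, let $r,\eta,c,k$ be as in that lemma, and let $G$ be a graph on $rk$ vertices with $\nd_V(v)\le k+c$ for all $v$.
Put
\[
\g=\frac{\eta}{12r},\qquad \eps=\frac{\g^2}{4r^2},\qquad C=\frac{5r^3}{\eps^2},\qquad d=\eps Cc=\frac{5r^3c}{\eps}.
\]
Since $c\ge1$ and $k\ge Cc$, we have $\max\{c,5r^3\}\le d\le\eps k$.

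Let $M$ be a $K_r$-tiling of $G$.
The \emph{exchange set} of a vertex $v$ with respect to $M$ is
\[
N^+(v)=\bigcup_{T\in M}\{u\in T: T\setminus\{u\}\subseteq N_G(v)\}.
\]
It consists of the vertices that $v$ can replace in their tiles.
Thus $N^+(v)\cap T$ is all of $T$ if $\nd_T(v)=0$, is the unique non-neighbor of $v$ in $T$ if $\nd_T(v)=1$, and is empty otherwise.
In particular, $N^+(v)\cap T=\{v\}$ if $v\in T$.
For $A\subseteq V(M)$ we write $A^+=\bigcup_{v\in A}N^+(v)$, so that $A\subseteq A^+$.

Call $M$ \emph{large} if $|M|\ge k+c-d$.
For large $M$, the degree condition gives
\begin{equation}\label{eq:budget}
\sum_{T\in M}\big(\nd_T(v)-1\big)\le d\qquad\text{for every }v\in V.
\end{equation}

\begin{fact}\label{fact:out}
Let $M$ be large, and suppose that exactly $z$ tiles contain no non-neighbor of $v$.
Then at least $k-2z-2d$ tiles contain exactly one non-neighbor of $v$.
Moreover, $|N^+(v)|\ge k/2$.
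\end{fact}

\begin{proof}
By~\eqref{eq:budget}, at most $z+d$ tiles contain two or more non-neighbors of $v$.
This gives the first claim, and hence $|N^+(v)|\ge rz+k-2z-2d\ge k/2$.
\end{proof}

\begin{definition}[Closed set]
A set $A\subseteq V(M)$ is \emph{$\theta$-closed} if $|N^+(y)\setminus A|\le\theta k$ for every $y\in A^+$.
It is \emph{closed} if it is nonempty and $\eps$-closed.
A closed set is \emph{thick} if it contains at least $\g k$ tiles of $M$, and \emph{thin} otherwise.
\end{definition}

In the next three lemmas, $M$ is a large tiling.

\begin{lemma}\label{lem:thick}
In a thick closed set one can find, in polynomial time, an $r$-clique whose vertices lie in $r$ different tiles of $M$.
\end{lemma}

\begin{lemma}\label{lem:thin}
Given a thin closed set, one can find an $(\eta/2)$-split of order at least $k-Cc$ in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:two}
Given two disjoint thick closed sets, one can find an $(\eta/2)$-split of order at least $k-Cc$ in polynomial time.
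\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Partition $V$ arbitrarily into $r$-sets and add all missing edges inside these sets, so that they form a $K_r$-factor.
Then delete the added edges one at a time.
Each deletion destroys at most one tile of the current factor, and each intermediate graph satisfies the degree condition.
Since a vertex is incident with fewer than $r\le\eta k/2$ added edges, an $(\eta/2)$-split of an intermediate graph is an $\eta$-split of $G$.
So it suffices to find a $K_r$-factor, or an $(\eta/2)$-split of order at least $k-Cc$, when $G$ is given together with a tiling of size $k-1$.

Let $v_1,\dots,v_r$ be the uncovered vertices.
We maintain a partition of the given tiling into tilings $M,Z_1,\dots,Z_r$.
Writing $W_i=V(Z_i)\cup\{v_i\}$, we also maintain sets $R_i\subseteq W_i$ and, for each $s\in R_i$, a $K_r$-factor of $G[W_i\setminus\{s\}]$.
Initially $Z_i=\emptyset$ and $R_i=\{v_i\}$.
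Put
\[
A_i=\bigcup_{s\in R_i}N^+(s),
\]
where exchange sets are always taken with respect to the current $M$.

Suppose that some $A_i$ is not $(\eps/r)$-closed.
Then there are $s\in R_i$, $u\in N^+(s)$ and $y\in N^+(u)$ with $|N^+(y)\setminus A_i|>\eps k/r$.
Either $y=u$, or $y$ and $u$ lie in different tiles.
Move the one or two tiles containing $u$ and $y$ from $M$ to $Z_i$, and add $y$ to $R_i$.
To obtain the factor required for $y$, take the one for $s$, let $s$ replace $u$ in its tile, and, if $y\ne u$, let $u$ replace $y$ in its tile.
For the old members of $R_i$, just add the moved tiles to their factors.

This step adds $N^+(y)$ to $A_i$ and removes at most $2r$ vertices from each $A_j$.
So it increases $\sum_j|A_j|$ by at least $\eps k/r-2r^2\ge\eps k/(2r)$.
The sum never exceeds $r^2k$, so after at most $2r^3/\eps$ steps every $A_i$ is $(\eps/r)$-closed.
At that point $|M|\ge k-1-4r^3/\eps\ge k+c-d$.
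Thus $M$ is large, and each $A_i$ is nonempty by Fact~\ref{fact:out}.

Let $j\in[r]$ be the largest index for which $A=A_1\cap\dots\cap A_j$ is nonempty.
Each $y\in A^+$ lies in $A_i^+$ for all $i\le j$, so
\[
|N^+(y)\setminus A|\le\sum_{i\le j}|N^+(y)\setminus A_i|\le\eps k.
\]
Hence $A$ is closed.
If $j<r$, then $A$ and $A_{j+1}$ are disjoint closed sets, and Lemma~\ref{lem:thin} or Lemma~\ref{lem:two} gives a split.
If $j=r$ and $A$ is thin, then Lemma~\ref{lem:thin} gives a split.

Finally, suppose that $j=r$ and $A$ is thick.
By Lemma~\ref{lem:thick}, there is a clique $\{y_1,\dots,y_r\}\subseteq A$ whose vertices lie in different tiles of $M$.
As $y_i\in A_i$, there is $s_i\in R_i$ with $y_i\in N^+(s_i)$.
For each $i$, let $s_i$ replace $y_i$ in its tile.
The modified tiling $M$, the factors of the graphs $G[W_i\setminus\{s_i\}]$ and the clique $\{y_1,\dots,y_r\}$ together form a $K_r$-factor of $G$.
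\end{proof}

\section{Closed sets}

It remains to prove Lemmas~\ref{lem:thick}--\ref{lem:two}.
We keep the notation of Section~\ref{sec:split}, and ``tile'' always means a tile of the large tiling $M$.
All sets below are defined explicitly and can be computed in polynomial time.
We shall use the following consequence of the definition of a closed set $A$.
\begin{itemize}
\item[($\dagger$)] For each $y\in A^+$, at most $\eps k$ tiles $T\not\subseteq A$ satisfy $\nd_T(y)=0$.
\end{itemize}
Indeed, every such tile contains a vertex of $N^+(y)\setminus A$.

\subsection{A thick closed set}

\begin{proof}[Proof of Lemma~\ref{lem:thick}]
Let $B$ be the union of the $b\ge\g k$ tiles contained in the closed set $A$.
By~\eqref{eq:budget} and ($\dagger$), each $y\in B$ satisfies $\nd_B(y)\le b+\eps k+d\le b+2\eps k$.
Choose $r$ vertices of $B$ greedily, where each chosen vertex rules out its non-neighbors and its own tile.
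This succeeds because $(r-1)(b+2\eps k+r)<rb=|B|$.
\end{proof}

\subsection{A thin closed set}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $A$ be a thin closed set and let $y\in A^+$.
By ($\dagger$), at most $(\g+\eps)k$ tiles contain no non-neighbor of $y$.
So by Fact~\ref{fact:out}, at least $(1-2\g-4\eps)k$ tiles contain exactly one.
These non-neighbors belong to $N^+(y)$, so all but $\eps k$ of them lie in $A$.
Together with the degree condition, this gives
\begin{equation}\label{eq:inside}
(1-3\g)k\le\nd_A(y)\le(1+\g)k\qquad\text{for every }y\in A^+.
\end{equation}
Since $A$ is thin, we also have $|A|\le(r-1+\g)k$.

Define the \emph{excess} of a tile $T$ by
\[
\ex(T)=\sum_{v\in A}\big(\nd_T(v)-1\big)=\sum_{y\in T}\nd_A(y)-|A|.
\]
If $T\subseteq A^+$, then $\ex(T)\ge r(1-3\g)k-(r-1+\g)k>\g k$.
If $T\not\subseteq A^+$, then every $v\in A$ has a non-neighbor in $T$, so all terms of the first sum are nonnegative.
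Thus no tile has negative excess.
By~\eqref{eq:budget}, the total excess is at most $d|A|\le rdk$, so at most $rd/\g$ tiles have excess greater than $\g k$.
Discard these tiles, and one more if necessary, to obtain a tiling $M^*\subseteq M$ of even size
\[
q\ge k-d-rd/\g-1\ge k-Cc.
\]

Let $T\in M^*$.
Then $T\not\subseteq A^+$, and so at most $\ex(T)\le\g k$ vertices of $A$ have two or more non-neighbors in $T$.
Every other vertex of $A$ has exactly one non-neighbor in $T$, and this non-neighbor lies in $A^+$.
Therefore
\begin{equation}\label{eq:outside}
\nd_A(y)\le\g k\qquad\text{for every }y\in T\setminus A^+.
\end{equation}
Put $x=|T\cap A^+|$.
By~\eqref{eq:inside} and~\eqref{eq:outside}, the sum $\sum_{y\in T}\nd_A(y)$ differs from $xk$ by at most $3r\g k$.
As $0\le\ex(T)\le\g k$, we obtain
\begin{equation}\label{eq:x}
\big|xk-|A|\big|\le4r\g k\le k/3.
\end{equation}
Hence the integer $x$ is the same for all $T\in M^*$.
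We have $x\le r-1$ because $T\not\subseteq A^+$, and $x\ge1$ because $|A|\ge(1-3\g)k$ by~\eqref{eq:inside}.

Let $U=V(M^*)\cap A^+$ and $U'=V(M^*)\setminus A^+$, so that $|U|=xq$ and $|U'|=(r-x)q$.
Since $U'$ avoids $A$, each $y\in U$ satisfies $\nd_{U'}(y)\le k+c-(1-3\g)k\le4\g k$ by~\eqref{eq:inside}.
For the other direction, note that $A\setminus U$ lies in the discarded tiles, so $|A\setminus U|\le r(rd/\g+1)\le\g k$.
By~\eqref{eq:x},
\[
|U\setminus A|=|U|-|A|+|A\setminus U|\le(4r+1)\g k.
\]
Now~\eqref{eq:outside} gives $\nd_U(y)\le(4r+2)\g k\le\eta k/2$ for each $y\in U'$.
So $(U,U')$ is an $(\eta/2)$-split of type~\ref{S1}.
\end{proof}

\subsection{Two disjoint thick closed sets}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $A_1$ and $A_2$ be the two sets.
A vertex $y\in A_1^+\cap A_2^+$ would have $|N^+(y)|\le2\eps k$, contrary to Fact~\ref{fact:out}.
So $A_1^+$ and $A_2^+$ are disjoint.
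For $i=1,2$, let $M_i$ be the set of tiles contained in $A_i^+$, and let $M_0=M\setminus(M_1\cup M_2)$.

Set $g(T)=0,1,2$ for $T$ in $M_1,M_0,M_2$, respectively.
If $\nd_T(y)<g(T)$, then $N^+(y)$ meets $T\setminus A_1^+$.
For $y\in A_1$ this never happens, and for $y\in A_1^+$ it happens for at most $\eps k$ tiles.
We can rewrite~\eqref{eq:budget} as
\begin{equation}\label{eq:g}
\sum_{T\in M}\big(\nd_T(y)-g(T)\big)\le d+|M_1|-|M_2|.
\end{equation}
Taking $y\in A_1$ shows that $|M_2|\le|M_1|+d$, and by symmetry $|M_1|\le|M_2|+d$.
So the right-hand side of~\eqref{eq:g} is at most $2d$.
This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item\label{i} Each $y\in A_1^+$ has at most $2d+2\eps k\le4\eps k$ non-neighbors in $V(M_1)$, because the negative terms in~\eqref{eq:g} add up to at least $-2\eps k$.
\item\label{ii} Each $y\in A_1$ has exactly one non-neighbor in all but at most $2d$ tiles of $M_0$, because no term in~\eqref{eq:g} is negative.
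These non-neighbors lie in $A_1^+$.
\end{enumerate}
Since $A_1$ is thick, the set $A_1\cap V(M_1)$ has at least $r\g k$ vertices.
Count the non-adjacent pairs between this set and $A_1^+\cap V(M_0)$, from below by~\ref{ii} and from above by~\ref{i}.
This gives
\[
r\g k\,(|M_0|-2d)\le r|M_0|\cdot4\eps k.
\]
As $4\eps\le\g/2$, it follows that $|M_0|\le4d$.
Hence
\[
q:=2\min\{|M_1|,|M_2|\}\ge|M|-|M_0|-d\ge k-6d\ge k-Cc.
\]
Let $U$ be the union of $q/2$ tiles of $M_1$, and let $U'$ be the union of $q/2$ tiles of $M_2$.
By~\ref{i} and its counterpart for $A_2$, the pair $(U,U')$ is an $(\eta/2)$-split of type~\ref{S2}.
\end{proof}

\section{Conclusion}

Lemmas~\ref{lem:thick}--\ref{lem:two} complete the proof of Lemma~\ref{lem:split}, and with it the proof of Theorem~\ref{thm:main}.
Once $n/c$ is large, the only step that is not polynomial is the search for a balancing tiling of size $O(c)$, which is carried out at most $r$ times.
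Our constants and the degree of the polynomial depend on $r$.
The argument therefore leaves open whether equitable $\Delta$-coloring of graphs with maximum degree $\Delta+c$ is fixed-parameter tractable in $c$ when $n/\Delta$ is unbounded.

\end{document}
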